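\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{PRP}[THM]{Proposition}
\newtheorem{REM}[THM]{Remark}
\numberwithin{equation}{section}

\newcommand{\Zbold}{\mathbb{Z}}
\newcommand{\av}[1]{\langle #1 \rangle}
\newcommand{\newpar}{\medskip\noindent}

\title{Equilibrium States of the Diploid Branching Particle Model\\
at Every Stirring Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This work concerns a particle model of sexual reproduction, in which a male
and a female must share a site in order to give birth, and neighbouring
sites exchange their contents by ``lily-pad'' stirring. F.~Yu proved, by
analyzing the limiting PDE, that the model has a nontrivial stationary
distribution when births and stirring are both fast enough. We give a short
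proof that works directly with the particles, using one first moment
estimate and one second moment estimate in a finite box. It also removes the
assumption that the stirring is fast: a single threshold for the birth rate
works for all stirring rates.
\end{abstract}

\section{Introduction and Overview}

The main result of [Yu 2005] on diploid branching particle models says that
the model with lily-pad stirring has a nontrivial translation invariant
stationary distribution, provided that the birth rate is large and the
stirring is rapid. It is stated in Section 2.3 of that thesis and proved in
Chapter 5, and it is Theorem 1.4 of the journal version [Yu 2007a].

Both versions follow the program of [Durrett and Neuhauser 1994] and
[Durrett 1995], which builds on [De Masi, Ferrari and Lebowitz 1986]. The
particle system is first shown to converge to a reaction-diffusion system.
One then proves that high density spreads under this PDE, transfers that
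property back to the particles, and compares with oriented percolation.
Here the PDE has two components and is bistable, and [Yu 2005] handles it by
the Trotter product formula and a long analysis of the phase plane.

We keep only the comparison with percolation. Call a site \emph{full} if it
holds both a male and a female. Our argument has three steps.
\begin{enumerate}
\item Each edge between a full and a non-full site produces births at a high
rate. A box has room for only a limited number of births, so such edges are
rare.
\item Stirring changes the set of full sites only across these edges. Hence
its noise is small, and the indicator of the full sites lies above a
solution of the discrete heat equation, up to a small error.
\item That solution is bounded away from $0$ in the bulk of the box, and an
indicator that is bounded away from $0$ equals $1$.
\end{enumerate}

The individual tools are familiar. Comparison with oriented percolation goes
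back to [Bramson and Durrett 1988]. Bounding a fast reaction term by a mass
balance is standard for PDE's, as in [Hilhorst, van der Hout and Peletier
1996]. Writing a particle system as a heat flow plus a martingale is also
standard, as in [Mueller and Tribe 1995], and Lemma~\ref{lem:noise} uses the
bound on the effective resistance across an edge [Doyle and Snell 1984]. We
have not seen them combined as in steps 1--3.

Section~\ref{sec:model} describes the model and states the theorem.
Section~\ref{sec:exist} reduces it to a statement about a finite box, which
is proved in Section~\ref{sec:box}. The thesis has a second, unrelated part
on sympatric speciation. The appendix, which is independent of the rest,
gives a short proof of the concluding theorem of that part.

\section{The Particle Model}
\label{sec:model}

Each site $x\in\Zbold^d$ has a male nest $(x,1)$ and a female nest $(x,2)$.
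Let $\xi^m_t(x)\in\{0,1\}$ be the number of particles in nest $(x,m)$ at
time $t$, and let
\[
  \eta_t(x)=\xi^1_t(x)\,\xi^2_t(x)
\]
be the indicator that $x$ is full. The process is driven by the following
independent Poisson clocks.
\begin{enumerate}
\item {\bf Birth.} For each nest $(x,m)$ and each nearest neighbour $y$ of
$x$ there is a clock of rate $\lambda$. If $y$ is full when it rings, then
$(x,m)$ becomes occupied.
\item {\bf Death.} Each nest has a clock of rate $\delta>0$, which empties it.
\item {\bf Lily-pad Stirring.} Each edge has a clock of rate $\sigma\ge0$,
which exchanges the entire contents of its two endpoints.
\end{enumerate}
With $\sigma=\epsilon^{-2}$, and $\Zbold^d$ relabelled as
$\epsilon\Zbold^d$, this is the model of [Yu 2005]. The theorem proved there
is the case of small $\epsilon$ in the following.

\begin{THM}
\label{thm:main}
For each $d\ge1$ there is a finite $\lambda_0=\lambda_0(d)$ with the
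following property. If $\lambda/\delta\ge\lambda_0$, then for every
$\sigma\geq0$ the model has a translation invariant stationary distribution
under which a given site is full with probability at least $1/12$. In
particular, this distribution is not concentrated on the all-$0$ state.
\end{THM}

After a change of time scale we may assume that $\delta=1$. We use two
textbook facts.

First, the clocks define a Feller process, and each ring preserves the
nestwise order of configurations. So if all sites are full at time $0$, the
law of $\xi_t$ decreases in $t$ to a translation invariant stationary
distribution, the \emph{upper invariant measure} (Chapter 2 of
[Durrett 1995]).

Second, let $\mathcal{L}=\{(j,n)\in\Zbold^2: j+n \text{ is even},\ n\ge0\}$,
with oriented edges from $(j,n)$ to $(j\pm1,n+1)$. There is a $\gamma_0>0$
such that, if the points of $\mathcal{L}$ are open independently with
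probability $1-\gamma_0$, then with probability at least $1/2$ an infinite
oriented path of open points starts at $(0,0)$ (Theorem 4.1 of
[Durrett 1995]).

\section{Existence of a Nontrivial Stationary Distribution}
\label{sec:exist}

For an even integer $N\ge4$, define
\[
  \Lambda=\{1,\ldots,N-1\}^d,\qquad
  \av{f}=\frac1{|\Lambda|}\sum_{x\in\Lambda}f(x).
\]
The \emph{$\Lambda$-process} is the particle model in which all sites outside
$\Lambda$ are kept empty. Thus stirring across an edge that leaves $\Lambda$
empties its endpoint in $\Lambda$. This process uses only the clocks of nests
in $\Lambda$ and of edges that touch $\Lambda$. By monotonicity it stays
below the unrestricted process if the two agree on $\Lambda$ initially. We
will establish the following.

\begin{PRP}
\label{prp:box}
For each $\gamma>0$ there is a finite $\lambda_0=\lambda_0(d,\gamma)$ such
that, for every $\sigma\ge0$, we can choose an even $N\ge4$ and a $T>0$ with
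the following property. If $\lambda\ge\lambda_0$ and the $\Lambda$-process
starts from any configuration with $\av{\eta_0}\ge1/6$, then
\[
  P\big(\av{\eta_T}\ge5/6\big)\ge1-\gamma .
\]
\end{PRP}

The proof is deferred to Section~\ref{sec:box}. We first deduce the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Proposition~\ref{prp:box} with $\gamma=\gamma_0$, and start the
unrestricted process with all sites full. Let
$\Lambda_j=\Lambda+(jN/2,0,\ldots,0)$. Call $(j,n)\in\mathcal{L}$ \emph{good}
if at least $1/6$ of the sites of $\Lambda_j$ are full at time $nT$. Call it
\emph{closed} if it is good but the $\Lambda_j$-process, started from
$\xi_{nT}$ at time $nT$, has less than $5/6$ of its sites full at time
$(n+1)T$. All other points are \emph{open}.

For fixed $n$, the processes in the boxes $\Lambda_j$, $j+n$ even, use
disjoint sets of clocks. So, given the clocks up to time $nT$, the points of
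level $n$ are open independently, each with probability at least
$1-\gamma_0$. The open points therefore dominate independent percolation
with density $1-\gamma_0$.

The overlap $\Lambda_j\cap\Lambda_{j\pm1}$ has
$\frac{N/2-1}{N-1}|\Lambda|\ge|\Lambda|/3$ sites. If $(j,n)$ is good and
open, then at most $|\Lambda|/6$ of them are non-full at time $(n+1)T$, so
both points $(j\pm1,n+1)$ are good. All points of level $0$ are good. Hence
$(0,2n)$ is good whenever an open path leads to it from level $0$. Reversing
the direction of the paths shows that this has probability at least $1/2$.
By translation invariance,
\[
  P\big(\eta_{2nT}(0)=1\big)=E\av{\eta_{2nT}}\ge\tfrac12\cdot\tfrac16 .
\]
Letting $n\to\infty$ gives the same bound for the upper invariant measure.
\end{proof}

\section{Analysis of the Particle Model in a Box}
\label{sec:box}

From now on $\xi_t$ and $\eta_t$ refer to the $\Lambda$-process, and
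functions on $\Lambda$ are extended by $0$. The letters $c$ and $C$ denote
positive constants that depend only on $d$ and may change from line to line.
In Lemmas~\ref{lem:heat}--\ref{lem:full} we assume that $\sigma>0$ and
\begin{equation}
  T=\frac{2N^2}{\sigma}\le1 ,\qquad\text{and we write}\qquad
  \rho=(\lambda T)^{-1/3}+\frac1N .
  \label{eq:T}
\end{equation}

\subsection{The Heat Kernel}

For $x\in\Lambda$ let $\Delta f(x)=\sum_{y\sim x}(f(y)-f(x))$, where the sum
is over the $2d$ neighbours of $x$. This is a symmetric, negative definite
operator on functions on $\Lambda$. The matrix $H_t=e^{t\sigma\Delta}$ is
nonnegative, with row and column sums at most $1$. The principal
eigenfunction $\phi(x)=\prod_{i=1}^d\sin(\pi x_i/N)$ takes values in $(0,1]$
on $\Lambda$ and satisfies
\begin{equation}
  \sigma\Delta\phi=-\kappa\phi,\qquad
  \kappa=4d\sigma\sin^2\frac{\pi}{2N}\le\frac{20d}{T}.
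  \label{eq:kappa}
\end{equation}

\begin{LEM}
\label{lem:heat}
Let $f:\Lambda\to[0,1]$.
\begin{enumerate}
\item[(a)] $\av{f}^3\le9^d\av{\phi f}$.
\item[(b)] If $\av{f}\ge1/6$, then $H_tf\ge c\phi$ for all $t\in[T/2,T]$.
\end{enumerate}
\end{LEM}

\begin{proof}
(a) Since $\sin(\pi x/N)\ge2x/N$ for $0\le x\le N/2$, we have
$\sum_{x=1}^{N-1}\sin(\pi x/N)^{-1/2}\le2N\le 3(N-1)$. Thus
$\av{\phi^{-1/2}}\le3^d$. Now apply H\"older's inequality to
$f\le(\phi f)^{1/3}\phi^{-1/3}$.

(b) The kernel of $H_t$ is a product of $d$ one-dimensional kernels
\[
  h_t(x,y)=\frac2N\sum_{k=1}^{N-1}e^{-4\sigma t\sin^2(k\pi/2N)}
  \sin\frac{k\pi x}N\,\sin\frac{k\pi y}N .
\]
Put $s=\sigma t/N^2\in[1,2]$. From $|\sin ku|\le k|\sin u|$ and
$k/N\le\sin(k\pi/2N)\le k\pi/2N$ we get
\[
  \frac{N\,h_t(x,y)}{\sin(\pi x/N)\sin(\pi y/N)}
  \ge2\Big(e^{-10s}-\sum_{k\ge2}k^2e^{-4k^2s}\Big)
  \ge2\big(e^{-10s}-5e^{-16s}\big)\ge e^{-20}.
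\]
Hence $H_tf\ge c\av{\phi f}\phi$, and (a) bounds $\av{\phi f}$ from below.
\end{proof}

\subsection{The Interface}

Give each edge $e$ that touches $\Lambda$ an orientation $(a,b)$, and write
$\nabla_ef=f(a)-f(b)$. All sums over $e$ run over these edges. Define
\[
  I_t=\frac1{|\Lambda|}\sum_e(\nabla_e\eta_t)^2 ,
\]
the number of edges between a full and a non-full site, per unit volume.

\begin{LEM}
\label{lem:interface}
$\displaystyle\int_0^TE I_t\,dt\le C\rho\,T$.
\end{LEM}

\begin{proof}
For $x\in\Lambda$, let $\beta_t(x)$ be the indicator that $x$ is not full but
has a full neighbour. Such a site receives a birth at rate at least
$\lambda$. Consider the weighted population
$Y_t=\av{\phi\,(\xi^1_t+\xi^2_t)}\in[0,2]$. Stirring gives each $\xi^m$ the
drift $\sigma\Delta\xi^m$, so by (\ref{eq:kappa}) it gives $Y$ the drift
$-\kappa Y$. Deaths give $Y$ the drift $-Y$. Therefore
\[
  \frac{d}{dt}EY_t\ge\lambda E\av{\phi\beta_t}-2(\kappa+1),
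\]
and integration yields
$\lambda\int_0^TE\av{\phi\beta_t}\,dt\le2+2(\kappa+1)T\le C$. By
Lemma~\ref{lem:heat}(a) and Jensen's inequality,
\[
  \frac1T\int_0^TE\av{\beta_t}\,dt\le C(\lambda T)^{-1/3}.
\]
Finally, $2d(N-1)^{d-1}$ edges leave $\Lambda$, so
$I_t\le2d\av{\beta_t}+2d/(N-1)$.
\end{proof}

\subsection{The Stirring Noise}

For $e=(a,b)$, let $S^e$ be the stirring clock of $e$, and let $g_e$ be the
restriction of $1_{\{a\}}-1_{\{b\}}$ to $\Lambda$. With
$(f,g)=\sum_{x\in\Lambda}f(x)g(x)$ and $\|f\|^2=(f,f)$, we have
\begin{equation}
  (g_e,f)=\nabla_ef,\qquad -\Delta f=\sum_e(\nabla_ef)\,g_e .
  \label{eq:grad}
\end{equation}
Since males and females move together, a ring of $S^e$ adds
$-(\nabla_e\eta)g_e$ to $\eta$.

Fix $t$ and follow $H_{t-s}\eta_s$ as $s$ runs from $0$ to $t$. Between rings
its derivative is
$-\sigma H_{t-s}\Delta\eta_s=\sigma\sum_e(\nabla_e\eta_s)H_{t-s}g_e$. Adding
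the jumps, we obtain
\begin{equation}
  \eta_t=H_t\eta_0+M_t+B_t-D_t ,
  \label{eq:duhamel}
\end{equation}
where
\[
  M_t=-\sum_e\int_0^t(\nabla_e\eta_{s-})\,H_{t-s}g_e\,(dS^e_s-\sigma\,ds).
\]
Here $B_t$ is the sum of $H_{t-s}1_{\{x\}}$ over the births $(x,s)$,
$s\le t$, that make a site full, and $D_t$ is the same sum over the deaths at
full sites. Both are nonnegative. Each term has total mass at most $1$, and
deaths occur at total rate at most $2|\Lambda|$, so
\begin{equation}
  E\av{D_t}\le2t .
  \label{eq:deaths}
\end{equation}

\begin{LEM}
\label{lem:noise}
$\displaystyle\int_0^TE\av{M_t^2}\,dt\le\frac12\int_0^TEI_t\,dt$.
\end{LEM}

\begin{proof}
The compensated clocks are orthogonal martingales, so
\[
  E\av{M_t^2}=\frac1{|\Lambda|}\sum_e\int_0^t
  E\big[(\nabla_e\eta_s)^2\big]\,\sigma\|H_{t-s}g_e\|^2\,ds .
\]
After integrating over $t$, it remains to check that
$\int_0^\infty\sigma\|H_ug_e\|^2\,du\le1/2$. This integral equals $R/2$,
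where $R=(g_e,v)$ and $v=(-\Delta)^{-1}g_e$. By (\ref{eq:grad}),
\[
  R=(-\Delta v,v)=\sum_{e'}(\nabla_{e'}v)^2\ge(\nabla_ev)^2=R^2 ,
\]
so $R\le1$.
\end{proof}

\subsection{Filling the Box}

\begin{LEM}
\label{lem:full}
If $\av{\eta_0}\ge1/6$, then
$P\big(\av{\eta_T}<5/6\big)\le C\,(T+\rho^{1/3})^{1/3}$.
\end{LEM}

\begin{proof}
Put $\theta=\rho^{1/3}$. We may assume that $\theta\le1/2$, since otherwise
the bound is trivial. By Lemmas~\ref{lem:interface} and~\ref{lem:noise},
there is a nonrandom $t\in[(1-\theta)T,T]$ such that
$E\av{M_t^2}\le C\rho/\theta=C\theta^2$.

If $x\in\Lambda$ is not full at time $t$, then the left side of
(\ref{eq:duhamel}) vanishes at $x$. Since $B_t\geq0$,
Lemma~\ref{lem:heat}(b) gives
$c\phi(x)\le H_t\eta_0(x)\le|M_t(x)|+D_t(x)$. In other words,
\[
  c\,\phi\,(1-\eta_t)\le|M_t|+D_t\qquad\text{everywhere on }\Lambda .
\]
Averaging, and using the Cauchy--Schwarz inequality and (\ref{eq:deaths}), we
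obtain
\[
  E\av{\phi(1-\eta_t)}\le C(\theta+T).
\]
Little is lost between times $t$ and $T$. Stirring and deaths give
$\av{\phi\eta}$ the drift $-(\kappa+2)\av{\phi\eta}\ge-(\kappa+2)$, and
births only increase it. Since $(\kappa+2)(T-t)\le C\theta$, it follows that
$E\av{\phi(1-\eta_T)}\le C(\theta+T)$. By Lemma~\ref{lem:heat}(a) and
Jensen's inequality, $E\av{1-\eta_T}\le C(\theta+T)^{1/3}$. Markov's
inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:box}]
Choose $\tau\in(0,1]$, an even $N_0\ge4$, and $A<\infty$ such that the bound
in Lemma~\ref{lem:full} is at most $\gamma$ whenever $T\le\tau$, $N\ge N_0$,
and $\lambda T\ge A$. These numbers depend only on $d$ and $\gamma$. Put
$\sigma_0=2N_0^2/\tau$.

{\bf Case 1: $\sigma\ge\sigma_0$.} Let $N$ be the largest even integer with
$2N^2/\sigma\le\tau$, and let $T=2N^2/\sigma$. Then $N\ge N_0$ and
$\tau/4\le T\le\tau$, so every $\lambda\ge4A/\tau$ works. This case already
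gives the theorem of [Yu 2005].

{\bf Case 2: $\sigma<\sigma_0$.} We argue as [Yu 2005] does for the model
without stirring. Take $N=4$, and take $T$ so small that
$3^d(2+2d\sigma_0)T\le\gamma/2$. With probability at least $1-\gamma/2$, no
death or stirring clock of the box rings by time $T$. Divide $[0,T]$ into
$2d$ equal intervals. If $\lambda$ exceeds a constant depending only on $d$
and $\gamma$, then with probability at least $1-\gamma/2$ every birth clock
of the box rings in each interval. On these two events, the set of full
sites gains all its neighbours in $\Lambda$ during each interval. It is
initially nonempty and $\Lambda$ has diameter $2d$, so all of $\Lambda$ is
full at time $T$.
\end{proof}

\begin{REM}
The $\lambda_0$ obtained here is very large. To locate the critical birth
rate as $\epsilon\to0$, the PDE remains the better tool; see the numerical
study in [Yu 2007a]. We make no claim about the ``individual'' stirring also
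considered there, for which (\ref{eq:duhamel}) does not hold.
\end{REM}

\appendix
\section{A Result on the Model of Sympatric Speciation}

The notation in this appendix follows Chapter 8 of [Yu 2005] and is unrelated
to the notation above. The phenotypes are $-L,\ldots,L$, and $n=2L+1$ is
their number. Fix an integer $M$ with $L<M\le2L$ and put $l=M-L$. The
carrying capacity $K$ is symmetric and unimodal, with values in $(0,1]$. For
a probability vector $\pi$, the fitness and the mean fitness are
\[
  m_x=K_x\sum_{z:|x-z|\ge M}K_z\pi_z ,\qquad \overline m=\sum_x\pi_xm_x .
\]
Note that $m_x=0$ if $|x|<l$. In a population of $N$ particles with empirical
distribution $\pi$, a particle at $x$ is replaced by one at $y$ at total rate
$N\pi_x(m_y\pi_y+\mu)$, where $\mu>0$ is the mutation parameter. Let
$\nu^\mu$ be a weak limit point, as $N\to\infty$, of the stationary
distributions of $\pi$.

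\begin{THM}
For $\nu^\mu$-almost every $\pi$ and every $z$ with $|z|<l$,
\[
  \pi_z\le\frac{\mu}{K_L^2/n^2+n\mu}.
\]
\end{THM}

The theorem in Chapter 8 of [Yu 2005] states that
$\nu^\mu\{\pi_z\ge\delta\}\le\delta^{-1}\mu/(\delta_2/2+n\mu)$, with a
constant $\delta_2\le K_L^2/(2n^2)$, so it follows by Markov's inequality.
The Lyapunov function used below appears in Chapter 7 of the thesis, as does
the idea of examining the phenotype $-L$. The proof becomes short because
that function forces $\nu^\mu$ to be concentrated on equilibria.

\begin{proof}
Let $b_x=\pi_x(m_x-\overline m)+\mu(1-n\pi_x)$, so that $\sum_xb_x=0$. For
smooth $F$, Taylor's formula shows that the $N$-particle generator applied to
$F$ equals $\sum_xb_x\,\partial F/\partial\pi_x+O(1/N)$, uniformly in $\pi$.
Hence $\sum_xb_x\,\partial F/\partial\pi_x$ has $\nu^\mu$-integral $0$.
Taking $F=\overline m/2+\mu\sum_x\log(\pi_x+a)$ with $a>0$, we get
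\[
  \int\sum_xb_x\Big(m_x+\frac{\mu}{\pi_x+a}\Big)\,\nu^\mu(d\pi)=0 .
\]
Since $b_x\ge\mu-(1+n\mu)\pi_x$, the integrand is bounded below uniformly in
$a$. As $a\downarrow0$, it tends to $+\infty$ if some $\pi_x$ vanishes.
Otherwise it tends to $\sum_xb_x^2/\pi_x$, because
$m_x+\mu/\pi_x=b_x/\pi_x+\overline m+n\mu$ and $\sum_xb_x=0$. By Fatou's
lemma, almost every $\pi$ is strictly positive and has $b=0$, that is,
\begin{equation}
  m_x+\frac{\mu}{\pi_x}=\overline m+n\mu\qquad\text{for all }x .
  \label{eq:equil}
\end{equation}

Let $x$ maximize $\pi_x$, so that $\pi_x\ge1/n$. By (\ref{eq:equil}), $x$
also maximizes $m_x$. Thus $m_x\ge m_L\ge K_L^2\pi_{-L}>0$, which forces
$|x|\ge l$. By symmetry we may assume that $x\ge l$, and then
$m_{-L}\ge K_L^2\pi_x\ge K_L^2/n$. If $\pi_{-L}\ge1/n$, then
$\overline m\ge\pi_{-L}m_{-L}\ge K_L^2/n^2$. If $\pi_{-L}<1/n$, then
(\ref{eq:equil}) gives $\overline m>m_{-L}$. In both cases
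$\overline m\ge K_L^2/n^2$. Finally, for $|z|<l$, (\ref{eq:equil}) reads
$\pi_z=\mu/(\overline m+n\mu)$.
\end{proof}

\section*{Bibliography}

\newpar
[Bramson and Durrett 1988]
A simple proof of the stability criterion of Gray and Griffeath.
M. Bramson and R. Durrett.
Probab. Theory Related Fields 80 (1988), 293--298.

\newpar
[De Masi, Ferrari and Lebowitz 1986]
Reaction-diffusion equations for interacting particle systems.
A. De Masi, P. A. Ferrari and J. L. Lebowitz.
J. Statist. Phys. 44 (1986), 589--644.

\newpar
[Doyle and Snell 1984]
Random walks and electric networks.
P. G. Doyle and J. L. Snell.
Mathematical Association of America, 1984.

\newpar
[Durrett 1995]
Ten lectures on particle systems, Lecture Notes in Mathematics 1608.
R. Durrett. Springer, Berlin, 1995.

\newpar
[Durrett and Neuhauser 1994]
Particle systems and reaction-diffusion equations.
R. Durrett and C. Neuhauser.
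Ann. Probab. 22 (1994), 289--333.

\newpar
[Hilhorst, van der Hout and Peletier 1996]
The fast reaction limit for a reaction-diffusion system.
D. Hilhorst, R. van der Hout and L. A. Peletier.
J. Math. Anal. Appl. 199 (1996), 349--373.

\newpar
[Mueller and Tribe 1995]
Stochastic p.d.e.'s arising from the long range contact and long range voter
processes.
C. Mueller and R. Tribe.
Probab. Theory Related Fields 102 (1995), 519--545.

\newpar
[Yu 2005]
Equilibrium states of two stochastic models in mathematical ecology.
F. Yu. Ph.D. thesis, University of British Columbia, 2005.
arXiv:math/0703135.

\newpar
[Yu 2007a]
Stationary distribution for dioecious branching particle systems with rapid
stirring.
F. Yu. Ann. Appl. Probab. 17 (2007), 1508--1537. arXiv:0710.5404.

\end{document}
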